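\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\head}[1]{\par\vspace{0.4cm}\noindent{\bf #1}}
\newcommand{\eop}{\par\rightline{{\bf End of the proof}}}
\begin{document}

\title{The exact flocking threshold of barycentric swarms in Gaussian and non-Gaussian environments and their mean-field games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study mean-field swarms on the line in which each agent is pulled by all its leaders, a leader being weighted by a function $\G$ of its offset from the barycentre. Solitons were known for the weights $A\cosh^\eta$ with a tuned amplitude $A$, and $\eta=-2$ was proposed as the flocking threshold. We treat general non-negative weights, with no symmetry or monotonicity assumption. For Brownian noise of intensity $\sigma$, a soliton exists if and only if $\int\G>2\sigma^2$, and it is then unique. The transition is thus governed by the integral of the weight, and the criterion $\eta>-2$ is neither necessary nor sufficient. For integrable Lipschitz weights, the same threshold governs the evolution. At or below it every swarm is evanescent, and above it none is. With additional symmetry and monotonicity, the swarm converges to the soliton. We also find the exact existence threshold, and prove uniqueness, for telegraphic noise. In both environments, the soliton of a positive weight is the equilibrium of a mean-field game with a local running cost exactly when the weight is even, and we calculate that cost.
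\end{abstract}

\section{Introduction}

In Kuramoto's model of noisy oscillators [1], one number, the ratio of coupling to noise, decides whether the population synchronises. A similar transition occurs when the oscillators play a mean-field game (MFG) [2, 3, 4]. On the real line, synchronisation takes the form of a travelling probability density, or soliton, and disorder that of a density which spreads and vanishes. When the drift of an agent depends only on its rank, the distribution function obeys a viscous conservation law and the long-time behaviour is well understood [5]. Jumping agents attracted by their barycentre are studied in [6].

Hongler, Filliger and Gallay [7] combined the two mechanisms by weighting each leader with a function $\G$ of its position relative to the barycentre. The MFG interpretation of this rule was developed by Hongler, Gallay and Hashemi [8] and by Hongler [9], whose paper is our starting point. The main result of [9] is a soliton proportional to $\cosh^{-(2+\eta)}$ for $\G=A\cosh^\eta$, with $\eta>-2$ and one particular value of $A$. Since this function cannot be normalised for $\eta\le-2$, both [7] and [9] conclude that flocking stops there. To our knowledge, no existence criterion, uniqueness theorem or long-time theorem has been available for non-constant weights.

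Our goal is to supply all three. In section \ref{diff}, Proposition 1 shows that a Brownian swarm has one soliton if $\int\G>2\sigma^2$ and none otherwise. Proposition 2 shows that the same inequality decides whether an arbitrary initial swarm disperses, and Proposition 3 gives the associated MFG. In section \ref{tele}, Propositions 4 and 5 are the counterparts of Propositions 1 and 3 for telegraphic noise. The inequality responsible for uniqueness is proved in the Appendix.

The closest rigorous work we know comes from cell polarisation. If $\G$ is replaced by a Dirac mass and the swarm is symmetric, our equation becomes the half-line Keller--Segel model of Calvez and Meunier [10], and our threshold becomes their critical mass. We borrow their use of the first moment. Their model has stationary states only at the critical mass, and it involves neither a general weight nor an asymmetric swarm, which are the two difficulties here.

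\section{Nonlinear diffusive dynamics with a general weight}\label{diff}

The mean-field form of the ``avoid being a laggard'' rule of [9] is
\begin{equation}\label{FP}
\partial_t\rho=\frac{\sigma^2}{2}\partial_{xx}\rho-\partial_x\Big\{\rho\int_x^\infty\G\big(y-\langle X(t)\rangle\big)\rho(y,t)\,dy\Big\},
\qquad \langle X(t)\rangle=\int_\R x\rho\,dx,
\end{equation}
where $\rho(\cdot,t)$ is a probability density. Throughout, $\G$ is continuous, non-negative, not identically zero and bounded by $Ce^{C|x|}$ for some $C$. We set
$$\Gamma:=\int_\R\G(x)\,dx\in(0,\infty].$$
A {\it soliton} is a solution $\rho(\xi)$, $\xi=x-\omega t$, where $\rho$ is a $C^2$ probability density for which the integrals in Eq.(\ref{FP}) converge. We fix translations by imposing $\int\xi\rho\,d\xi=0$. For a positive function $\rho$ of one variable we always write $w:=-\rho'/\rho$.

\head{Proposition 1.}
{\it Eq.(\ref{FP}) has a soliton if and only if
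\begin{equation}\label{THR}
\Gamma>2\sigma^2 .
\end{equation}
The soliton and its velocity are then unique. It is positive and log-concave, and $\omega=\frac{\sigma^2}{2}w(+\infty)$. It is even if $\G$ is even.}

\vspace{0.3cm}
The proof rests on a classification which will also serve in section \ref{tele}. Let $g\geq0$ be continuous, with $\gamma:=\int_\R g\in(0,\infty]$. A {\it $g$-profile} is a positive integrable $C^2$ solution of
\begin{equation}\label{LIOU}
-(\log\rho)''=g\rho,\qquad\text{that is,}\qquad w'=g\rho .
\end{equation}
Being log-concave, it decays at least exponentially. Its mass is $M=\int\rho$ and its barycentre is $m=M^{-1}\int x\rho$.

\head{Lemma 1.}
{\it The map $\rho\mapsto(M,m)$ is a bijection from the set of $g$-profiles onto $\Omega:=(4/\gamma,\infty)\times\R$. It is a $C^1$ diffeomorphism in the coordinates $(\log\rho(0),w(0))$.}

\head{Proof of Proposition 1.}
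Put $g=2\G/\sigma^2$. For a soliton, one integration of Eq.(\ref{FP}) gives
$$\frac{\sigma^2}{2}\rho'+\rho\Big(\omega-\int_\xi^\infty\G\rho\Big)=\text{const}.$$
The second term is integrable near $+\infty$, so a non-zero constant would contradict the integrability of $\rho$. Hence $\rho$ solves a homogeneous linear equation and is positive, and $\frac{\sigma^2}{2}w=\omega-\int_\xi^\infty\G\rho$. Thus $\rho$ is a $g$-profile with $(M,m)=(1,0)$, and $\omega=\frac{\sigma^2}{2}w(+\infty)$.

Conversely, such a profile is a soliton provided $w(+\infty)<\infty$. If $w(+\infty)$ were infinite, $\rho$ would decay faster than every exponential. Then $w(+\infty)-w(0)=\int_0^\infty g\rho$ would be finite, which is absurd.

By Lemma 1, a profile with $(M,m)=(1,0)$ exists exactly when $\gamma>4$, which is Eq.(\ref{THR}), and it is unique. If $\G$ is even, uniqueness gives $\rho(\xi)=\rho(-\xi)$.
\eop

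\head{Proof of Lemma 1.}
A solution $u=\log\rho$ of $u''=-ge^u$ is concave, hence bounded above on bounded intervals, hence global. The function $e^u$ is integrable exactly when $w$ takes both signs. The initial data of profiles therefore form an open set $\Sigma\subset\R^2$.

A solution with $u'(x_0)=0$ is a profile exactly when $x_0$ lies in the interval $I=(\inf\operatorname{supp}g,\,\sup\operatorname{supp}g)$. So $\Sigma$ is a continuous image of the set $I\times\R$ of pairs $(x_0,u(x_0))$, and it is non-empty and connected.

We show that $(M,m):\Sigma\to\Omega$ is a proper local diffeomorphism. The lemma then follows from Hadamard's theorem: a proper local homeomorphism between connected manifolds is a covering, and hence a homeomorphism if the target is simply connected [11].

\vspace{0.2cm}\noindent{\it Step 1: $M>4/\gamma$.}
We may assume $\gamma<\infty$. Let $H=\rho(x_0)$ be the maximum of $\rho$ and let $w_\pm=|w(\pm\infty)|$. Then $w_++w_-=\int g\rho\le\gamma H$. Moreover $\rho(x_0\pm y)>He^{-w_\pm y}$ for $y>0$. Therefore
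$$M>H\Big(\frac1{w_+}+\frac1{w_-}\Big)\ge\frac{4H}{w_++w_-}\ge\frac4\gamma .$$

\noindent{\it Step 2: local invertibility.}
A derivative $\varphi$ of $u$ with respect to the initial data solves
\begin{equation}\label{LIN}
\varphi''+w'\varphi=0 .
\end{equation}
We first justify differentiation under the integrals. On a small neighbourhood of a point of $\Sigma$, we have $w\ge w_1>0$ on a common half-line $[x_1,\infty)$. There put $q=\varphi+\varphi'/w$ and $E=\varphi^2-\varphi q+q^2\ge\frac34\max(\varphi^2,q^2)$. Since $\varphi'=w(q-\varphi)$ and $q'=\varphi'-qw'/w$,
$$E'=w(q^2-\varphi^2)+\frac{w'}{w}(\varphi q-2q^2)\le\Big(\frac43w+2\frac{w'}{w}\Big)E .$$
Hence $E\le C\rho^{-4/3}w^2$, and $\rho|\varphi|$ is bounded by a multiple of $\rho^{1/3}w=-3(\rho^{1/3})'$. As $\rho\le Ce^{-w_1x}$, an integration by parts shows that $\int_L^\infty(1+x)\rho|\varphi|\to0$ as $L\to\infty$, uniformly on the neighbourhood. The same holds at $-\infty$. So $(\int\rho,\int x\rho)$ is $C^1$ on $\Sigma$, with derivative $\varphi\mapsto(\int\rho\varphi,\int x\rho\varphi)$.

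We prove in the Appendix that, if $x_0$ is a maximum point of $\rho$, every non-zero solution of Eq.(\ref{LIN}) satisfies
\begin{equation}\label{KEY}
\int_\R\rho(x)\,\varphi(x)\,\big[\varphi(x_0)+\varphi'(x_0)(x-x_0)\big]\,dx>0 .
\end{equation}
So $\int\rho\varphi$ and $\int x\rho\varphi$ cannot both vanish, and the derivative is invertible.

\vspace{0.2cm}\noindent{\it Step 3: properness.}
Let $\rho_n$ be profiles with $(M_n,m_n)\to(M,m)\in\Omega$, and with maxima $H_n=\rho_n(x_n)$. Put
$$f_n(y)=\frac{\rho_n(x_n+y/H_n)}{H_n},\qquad g_n(y)=\frac{g(x_n+y/H_n)}{H_n},$$
so that $-(\log f_n)''=g_nf_n$. The function $f_n$ has mass $M_n$ and maximum $f_n(0)=1$. Hence $f_n(\pm eM_n)\le1/e$, and log-concavity gives $f_n(y)\le e^{1-|y|/(eM_n)}$.

By Helly's theorem, a subsequence converges pointwise to a log-concave function $f$. By dominated convergence, $f$ has mass $M$ and barycentre $\bar y=\lim H_n(m_n-x_n)$. The point $\bar y$ is interior to the interval $\{f>0\}$. Therefore the concave functions $\log f_n$ and their slopes are uniformly bounded near $\bar y$ for large $n$.

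Suppose that $H_n\to\infty$ along a subsequence. Then $x_n\to m$ and $g_n\to0$ locally uniformly. So $f\equiv1$, which is impossible.

Suppose that $H_n\to0$ along a subsequence. Then $\int_{\bar y-\varepsilon}^{\bar y+\varepsilon}g_n\to\gamma$ for every $\varepsilon>0$, and the bounds near $\bar y$ force $\gamma<\infty$. Now $|(\log f_n)'|\le\gamma$, so $\log f_n$ converges locally uniformly on $\R$ and $-(\log f)''=\gamma f(\bar y)\delta_{\bar y}$. Thus $f$ is exponential on each side of $\bar y$. Because $\bar y$ is its barycentre, the two decay rates coincide, and both equal $\gamma f(\bar y)/2$. This gives $M=4/\gamma$, which is excluded.

Along a subsequence, $H_n$ therefore has a limit in $(0,\infty)$, and $x_n$ converges too. The solutions $\rho_n$ converge in $C^1_{\rm loc}$ to a solution of Eq.(\ref{LIOU}), which is integrable by Fatou's lemma.
\eop

\head{Remark 1.}
For $\G=A\cosh^\eta$ with $\eta\geq0$, a soliton exists for all $A,\sigma>0$. For $\eta<0$ it exists exactly when
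$$A\,B(1/2,-\eta/2)>2\sigma^2,$$
where $B$ is the beta function. For instance, there is a soliton for $\eta=-4$ and $A>3\sigma^2/2$, and there is none for $\eta=-1$ and $A\le2\sigma^2/\pi$. The explicit solutions of [9] lie on the curve $A=\sigma^2(1+\eta/2)B(1/2,1+\eta/2)$, along which $\Gamma\to2\sigma^2$ as $\eta\downarrow-2$. So $\eta=-2$ is the point where this particular curve meets the threshold.

\subsection{Long-time dynamics}

In this subsection $\G$ is integrable and Lipschitz, hence bounded. By Proposition 1, only integrable weights have a finite critical noise level. The initial density is bounded and has finite variance. We write $\Var(t)$ for the variance at time $t$, and
$$\nu:=\frac{\Gamma}{2\sigma^2},\qquad H(t):=\sup_x\rho(x,t),\qquad N(t):=\int_\R\rho^2dx\le H(t).$$
The swarm is called {\it evanescent} if $H(t)\to0$.

\head{Proposition 2.}
{\it Whatever the initial density, the swarm is evanescent if and only if $\Gamma\le2\sigma^2$. More precisely:
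\begin{itemize}
\item[i)] If $\nu<1$, then for all $t>0$
$$\frac1{\sqrt{12(\Var(0)+\sigma^2t)}}\le H(t)\le\frac1{(1-\nu)^{3/2}}\sqrt{\frac2{\pi\sigma^2t}}\,.$$
\item[ii)] If $\nu=1$, then $H(t)\to0$.
\item[iii)] If $\nu>1$, there are $n_*,C_*>0$, depending only on $\G$ and $\sigma$, such that every interval $[t,\,t+C_*\Var(t)]$ with $t>0$ contains a time at which $N>n_*$.
\item[iv)] Let $\nu>1$, let $\G$ be even and non-increasing on $\R^+$, and let the initial density be symmetric about its barycentre. Then $\rho(\cdot+\langle X(t)\rangle,t)$ converges in $L^1$ to the soliton.
\end{itemize}}

\head{Proof of Proposition 2.}
Take $\sigma^2t/2$ as the new time and the barycentre as the origin. With $g=2\G/\sigma^2$, $\gamma=4\nu$ and $F(x,t)=\int_{-\infty}^x\rho$, Eq.(\ref{FP}) becomes
\begin{equation}\label{BAR}
\rho_t=\rho_{xx}+(W\rho)_x,\qquad W(x,t)=\int_\R g(y)\rho(y,t)\big[{\bf 1}_{y<x}-1+F(y,t)\big]dy .
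\end{equation}
Here $W_x=g\rho$ and $\int W\rho=\int x\rho=0$. The total increase of $W$ is $k:=\int g\rho\le\gamma H$.

We have $|W|\le\|g\|_\infty$, and $\rho\mapsto W$ is Lipschitz from probability densities in $L^1$ to $L^\infty$. Duhamel's formula therefore yields a unique global solution. By the standard theory of linear parabolic equations with bounded drift [12, 13], $\rho$ is bounded uniformly in time and belongs to $L^2_{\rm loc}(\R^+;H^1)$. For $t>0$ it is positive and classical, and $\rho_x$ is bounded on $\R\times[t_0,\infty)$ for each $t_0>0$.

Since $W$ is non-decreasing, $\Var'=2-2\int xW\rho\le2$. A density bounded by $H$ has variance at least $1/(12H^2)$. This gives the lower bound in i).

\vspace{0.3cm}\noindent{\it Parts i) and ii).}
We use the reflection coupling of [14]. Suppose that $H\le h$ on $[t-\tau,t]$, with $0<\tau<t$. Since $F_t=F_{xx}+WF_x$, we have $F(x,t)=\mathbb E F(Y_\tau,t-\tau)$, where
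$$dY_r=W(Y_r,t-r)\,dr+\sqrt2\,dB_r,\qquad Y_0=x .$$
Start two copies at $x+s$ and $x-s$. Drive them by $B$ and $-B$ until they meet, and keep them together afterwards. Before they meet, their half-distance $R$ has noise $\sqrt2\,dB$ and drift at most
$$\beta(R):=h\min\big(\gamma/2,\ \|g\|_\infty R\big).$$
By the comparison theorem for scalar diffusions,
\begin{equation}\label{COUP}
F(x+s,t)-F(x-s,t)\le\Psi(s,\tau),
\end{equation}
where $\Psi(s,\tau)$ is the probability that the solution of $dR=\beta(R)dr+\sqrt2\,dB$, $R_0=s$, stays positive up to time $\tau$.

For i), replace $\beta$ by the larger constant $\beta_0=2\nu h$. With $\Phi$ the standard normal distribution function, this gives
$$\Psi(s,\tau)\le\Phi\Big(\frac{\beta_0\tau+s}{\sqrt{2\tau}}\Big)-e^{-\beta_0s}\,\Phi\Big(\frac{\beta_0\tau-s}{\sqrt{2\tau}}\Big).$$
Dividing Eq.(\ref{COUP}) by $2s$ and letting $s\to0$, we get $H(t)\le\nu h+(4\pi\tau)^{-1/2}$, a bound of the type found in [15]. Fix $t_1$ and let $C=\sup_{t\le t_1}\sqrt t\,H(t)<\infty$. The choices $\tau=(1-\nu)t$ and $h=C/\sqrt{\nu t}$ give
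$$C\le\sqrt\nu\,C+[4\pi(1-\nu)]^{-1/2}.$$
As $1-\sqrt\nu\ge(1-\nu)/2$, we obtain $C\le\pi^{-1/2}(1-\nu)^{-3/2}$. In the original time, this is the upper bound in i).

For ii), suppose that $\bar H:=\limsup H(t)>0$, and take $h>\bar H$. The scale function of $R$ gives
$$\Psi(s,\infty)\le\frac s{\mathcal I(h)},\qquad \mathcal I(h):=\int_0^\infty\exp\Big(-\int_0^y\beta\Big)dy>\frac1{2\nu h}.$$
The last inequality is strict because $\beta<\beta_0$ near $0$. By Eq.(\ref{COUP}) and the bound on $\rho_x$, we have $\bar H\le\Psi(s,\tau)/(2s)+Cs$ for all $s,\tau>0$. Let $\tau\to\infty$, then $s\to0$, then $h\downarrow\bar H$. We obtain $\bar H\le1/(2\mathcal I(\bar H))<\nu\bar H$, which contradicts $\nu=1$.

\vspace{0.3cm}\noindent{\it Part iii).}
We construct a positive functional which decreases at a fixed rate while $N$ is small. The first absolute moment alone does not suffice, because it can grow when the swarm is asymmetric. We compensate for this with a measure of the asymmetry.

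\vspace{0.2cm}\noindent{\it Step 1: the first moment.}
For $x\ge0$ put $\rho_\pm(x)=\rho(\pm x)$ and $W_\pm(x)=\pm W(\pm x)$, and define
$$T_\pm(x)=\int_x^\infty\rho_\pm,\qquad S_\pm(x)=\int_x^\infty T_\pm,\qquad U_\pm(x)=\frac1{T_\pm(x)}\int_x^\infty W_\pm\rho_\pm .$$
Integrating Eq.(\ref{BAR}) twice gives $\partial_tS_\pm=\rho_\pm-U_\pm T_\pm$. Since the mean is zero, $S_+(0)=S_-(0)=:J=\frac12\int|x|\rho$. Let $p_\pm=T_\pm(0)$ and $d=p_+-p_-$, and put
$$\zeta(\pm y)=\frac{T_\pm(y)}{p_\pm}\quad(y\ge0),\qquad \kappa=\int_\R g\rho\,\zeta\le k .$$
The formula for $W$ gives $\int_0^\infty W_\pm\rho_\pm=p_+p_-\kappa$. Hence
\begin{equation}\label{JP}
J'=\rho(0,t)-p_+p_-\kappa,\qquad p_+p_-=\tfrac14(1-d^2).
\end{equation}
Each $U_\pm$ is non-decreasing, since $W_\pm$ is. The sum $U_++U_-$ equals $\kappa$ at $x=0$ and $k$ at $x=\infty$. So the total variations of $U_+$ and $U_-$ add up to $k-\kappa$.

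\vspace{0.2cm}\noindent{\it Step 2: the asymmetry.}
We compare the two halves of the swarm at equal values of $S_\pm$. Let $X_\pm(s,t)$, $0<s\le J$, be the inverse of $S_\pm(\cdot,t)$. Put $\theta_\pm=T_\pm(X_\pm)$, and regard $U_\pm$ as a function of $s$ as well. Then
$$\partial_sX_\pm=-\frac1{\theta_\pm},\qquad\partial_s\theta_\pm=\frac{\rho_\pm(X_\pm)}{\theta_\pm},\qquad\partial_tX_\pm=\partial_s\theta_\pm-U_\pm .$$
The functions $\Pi=\theta_+-\theta_-$ and $Z=1/\theta_--1/\theta_+$ have the same sign. They satisfy
$$Z_t=\Pi_{ss}+(U_--U_+)_s,\qquad \Pi_s(J)=-\rho(0,t)Z(J),\qquad Z(J)=\frac d{p_+p_-}.$$
Define
$$\Lambda_\varepsilon=\int_\varepsilon^J(s-\varepsilon)|Z|\,ds,\qquad \Lambda:=\Lambda_0\le\int_0^\infty(S_++S_-)\,dx=\tfrac12\Var .$$
On a compact interval of positive times and for small $\varepsilon>0$, the function $\Lambda_\varepsilon$ is Lipschitz, and almost everywhere
$$\Lambda_\varepsilon'=(J-\varepsilon)J'|Z(J)|+\int_\varepsilon^J(s-\varepsilon)\,\sgn(\Pi)\big[\Pi_{ss}+(U_--U_+)_s\big]ds .$$
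As in Kato's inequality, replace $\sgn$ by smooth odd increasing approximations, integrate by parts and discard the non-positive term containing $\Pi_s^2$. In the limit,
$$\int_\varepsilon^J(s-\varepsilon)\,\sgn(\Pi)\Pi_{ss}\,ds\le-(J-\varepsilon)\rho(0,t)|Z(J)|+|\Pi(\varepsilon)| .$$
By Eq.(\ref{JP}), the terms in $\rho(0,t)$ cancel. With the total variation found in Step 1, we get
$$\Lambda_\varepsilon'\le-(J-\varepsilon)\kappa|d|+J(k-\kappa)+|\Pi(\varepsilon)| .$$
Now $|\Pi(\varepsilon)|\le1$, and $\Pi(\varepsilon)\to0$ at each time as $\varepsilon\to0$. We may therefore integrate in time and pass to the limit. From here on, differential inequalities are meant in this integrated sense. Adding $4JJ'$ and using $d^2\le|d|$, we find
\begin{equation}\label{ASY}
(2J^2+\Lambda)'\le J\big[4\rho(0,t)-k+2(k-\kappa)\big].
\end{equation}

\noindent{\it Step 3: the error terms.}
Put $\D=\|\rho_x\|_2^2/N^2$ and $r=H/N\ge1$. The inequality $H^2\le\|\rho\|_2\|\rho_x\|_2$ gives $\D\ge Hr^3\ge N$, and so $\|\rho_x\|_2^{2/3}\le\D$. The Cauchy--Schwarz inequality applied to $(\rho^{3/2})_x$ yields
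$$|\rho(y)-\rho(z)|\le\big|\rho(y)^{3/2}-\rho(z)^{3/2}\big|^{2/3}\le2\D\,\Big|\int_z^y\rho\,\Big|^{1/3}.$$
Let $\ell(y)\le\min(1,|y|N)^{1/2}$ be the mass between $0$ and $y$. For $\pm y>0$ we have $1-\zeta(y)=\ell(y)/p_\pm\le(\ell(y)/p_\pm)^{1/3}$. The choices $z=0$ and $z=\pm\infty$ show that $|\rho(y)-\rho(0)|$ and $\rho(y)(1-\zeta(y))$ are both at most $2\D\ell(y)^{1/3}$. Therefore
$$|k-\gamma\rho(0,t)|\le\mathcal E(N)\D,\qquad k-\kappa\le\mathcal E(N)\D,$$
where $\mathcal E(N):=2\int g(y)\min(1,|y|N)^{1/6}dy$. This function is non-decreasing and tends to $0$ as $N\to0$. With $\alpha=1-4/\gamma>0$, Eq.(\ref{ASY}) becomes
\begin{equation}\label{A1}
(2J^2+\Lambda)'\le J\big[-\alpha k+3\mathcal E(N)\D\big].
\end{equation}

Next, $N'=-2\|\rho_x\|_2^2+\int g\rho^3$, so that $(-1/N)'\le-2\D+kr^2$. If $r\ge\gamma$, then $kr^2\le Hr^3\le\D$. Otherwise $kr^2\le\gamma^2k$. In both cases $(-1/N)'\le-\D+\gamma^2k$.

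By Markov's inequality, the interval $[-4J,4J]$ carries at least half of the mass. By Cauchy--Schwarz, it follows that $JN\ge1/32$. Since $J'\ge-k/4$, we obtain
\begin{equation}\label{A2}
(-J/N)'\le J\big[-\D+(\gamma^2+8)k\big].
\end{equation}

\noindent{\it Step 4: conclusion.}
Let $\delta=\alpha/(\gamma^2+8)<1/24$ and
$$\mathcal L=2J^2+\Lambda-\delta J/N .$$
Since $J/N\le32J^2$ and $4J^2\le\Var$, we have $0<\mathcal L<\Var$. Eqs.(\ref{A1}) and (\ref{A2}) give $\mathcal L'\le J\D\,[3\mathcal E(N)-\delta]$. Choose $n_*>0$ with $\mathcal E(n_*)\le\delta/6$. As long as $N\le n_*$,
$$\mathcal L'\le-\delta JN/2\le-\delta/64 .$$
Starting from time $t$, this cannot last for a duration $64\Var(t)/\delta$. In the original time, this proves iii) with $C_*=128/(\delta\sigma^2)$.

\vspace{0.3cm}\noindent{\it Part iv).}
We compare cumulated masses, as is done for radial Keller--Segel systems [16]. By uniqueness, $\rho$ remains even. The function $v(x,t)=\int_0^x\rho$ vanishes at $x=0$ and solves, for $x>0$,
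\begin{equation}\label{CUM}
v_t=v_{xx}+W[v]\,v_x,\qquad W[v](x)=\int_0^xg\,dv=g(x)v(x)-\int_0^xg'v .
\end{equation}
Solutions of any mass $M$ are available, since dividing by $M$ amounts to replacing $g$ by $Mg$.

Let $v_1$ be a subsolution and $v_2$ a supersolution, both bounded, vanishing at $0$ and with bounded non-negative slopes. Their difference $z=v_1-v_2$ satisfies $z_t\le z_{xx}+W[v_1]z_x+W[z]\,\partial_xv_2$. Since $g'\le0$, we have $W[z]\le g(0)\sup z^+$. The maximum principle and Gronwall's lemma show that the order $v_1\le v_2$ is preserved.

For $M>4/\gamma$, let $\rho_M$ be the profile with mass $M$ and barycentre $0$. It is even and non-increasing on $\R^+$. Put $v_M(x)=\int_0^x\rho_M$. For the function $v_M(\lambda x)$, the right-hand side of Eq.(\ref{CUM}) equals
$$\lambda^2\rho_M(\lambda x)\Big[\int_0^xg(y)\rho_M(\lambda y)\,dy-\int_0^{\lambda x}g(y)\rho_M(y)\,dy\Big].$$
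This is non-negative for $\lambda\le1$ and non-positive for $\lambda\ge1$. The solution starting from $v_M(\lambda x)$ is therefore monotone in time and stays between $v_M(\lambda x)$ and $v_M(x)$. By parabolic regularity, its limit is a stationary solution. The limit equals $M/2$ at infinity, so it is $v_M$ by Lemma 1.

Take $4/\gamma<M_1<1<M_2$. Since $\rho(\cdot,1)$ is bounded, continuous and positive, for small $\lambda$ we have
$$v_{M_1}(\lambda x)\le v(x,1)\le v_{M_2}(x/\lambda),\qquad x\geq0 .$$
Hence $v_{M_1}\le\liminf v\le\limsup v\le v_{M_2}$ as $t\to\infty$. Letting $M_1,M_2\to1$ and using the continuity in Lemma 1, we see that $\rho$ converges weakly to the soliton. The bound on $\rho_x$ makes the convergence locally uniform, and Scheff\'e's lemma gives convergence in $L^1$.
\eop

\subsection{Associated mean-field game dynamics}

We return to the general assumptions on $\G$. As in [9, 17], a player with dynamics $dX_t=(\omega+u_t)dt+\sigma dB_t$ pays the running cost $u_t^2/(2\mu)-f(\rho(X_t,t))$, with $\mu>0$. We allow any continuous function $f$ on $(0,\infty)$. A positive density $\rho(\xi)$ is an {\it ergodic equilibrium} if there are a $C^2$ function $V(\xi)$ and a constant $\epsilon$ solving the stationary Hamilton--Jacobi--Bellman and Fokker--Planck equations
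\begin{equation}\label{MFG}
\epsilon-\frac{V'^2}{2\mu}+\frac{\sigma^2}{2}V''=f(\rho),\qquad\frac{\sigma^2}{2}\rho'+\frac1\mu\rho V'=0 .
\end{equation}

\head{Proposition 3.}
{\it Let $\G>0$ and $\Gamma>2\sigma^2$. The soliton is an ergodic equilibrium for some $f$ if and only if $\G$ is even. In that case, define $Y$ by $Y(\rho(\xi))=w(\xi)^2$. On $(0,\max\rho]$, the function $f$ is unique up to the constant $\epsilon$ and is given by}
\begin{equation}\label{COST1}
f(r)=\epsilon-\frac{\mu\sigma^4}{8}\,\frac d{dr}\big[rY(r)\big].
\end{equation}

\head{Proof of Proposition 3.}
Eq.(\ref{MFG}) is equivalent to $V'=\mu\sigma^2w/2$ together with
$$f(\rho)=\epsilon-\frac{\mu\sigma^4}{8}(w^2-2w').$$
Since $w'>0$, the density is strictly monotone on each side of its maximum $H=\rho(\xi_0)$. On the two sides, write $w^2=Y_\pm(\rho)$. From $\rho'=-w\rho$ we get $rY_\pm'=-2w'$, and so $w^2-2w'=(rY_\pm)'$.

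If $\G$ is even, then $Y_+=Y_-$, and Eq.(\ref{COST1}) is necessary and sufficient. Conversely, if some $f$ exists, then $(rY_+)'=(rY_-)'$. Since $Y_\pm(H)=0$, it follows that $Y_+=Y_-$. The relation $|\xi-\xi_0|=\int_{\rho(\xi)}^H dr/(r\sqrt{Y_\pm(r)})$ then shows that $\rho$ is symmetric about $\xi_0$. Thus $\xi_0$ is the barycentre $0$, and $\G=\sigma^2w'/(2\rho)$ is even.
\eop

\head{Remark 2.}
For $\rho=H\cosh^{-n}$ we have $Y(r)=n^2[1-(r/H)^{2/n}]$. Eq.(\ref{COST1}) then returns a power-law cost of the kind used in [9, 17], with exponent $2/n$. The exponent $1/n$ quoted in [9] corresponds to $\sqrt\rho\propto\cosh^{-n}$.

\section{Piecewise deterministic dynamics with a general weight}\label{tele}

Let $P$ and $Q$ be the densities of agents with velocities $+1$ and $-1$. The barycentre is that of the probability density $P+Q$. With constants $u_\pm,a,b>0$, the two-velocity Boltzmann model of [7, 9] reads
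\begin{equation}\label{TEL}
\left\{\begin{array}{l}
\partial_tP+\partial_xP=-u_+P+u_-Q+\mathcal C,\\[2mm]
\partial_tQ-\partial_xQ=+u_+P-u_-Q-\mathcal C,\\[2mm]
\displaystyle\mathcal C=aP\int_x^\infty\G(y-\langle X(t)\rangle)Q\,dy+bQ\int_x^\infty\G(y-\langle X(t)\rangle)P\,dy .
\end{array}\right.
\end{equation}
A soliton is now a non-negative $C^1$ solution $(P,Q)(\xi)$, $\xi=x-\omega t$, such that $P+Q$ has mass one and mean zero.

\head{Proposition 4.}
{\it Whatever the rates $u_\pm$, Eq.(\ref{TEL}) has a soliton if and only if
$$(a+b)\,\Gamma>8 .$$
It is then unique and equals $P=\frac{1+\omega}2\rho$, $Q=\frac{1-\omega}2\rho$. Here $\rho$ is the $g$-profile with $(M,m)=(1,0)$ for $g=\frac{a+b}2\G$, and $\omega$ is the only root in $(-1,1)$ of}
\begin{equation}\label{SPEED}
\frac{u_+}{1-\omega}-\frac{u_-}{1+\omega}=w(+\infty).
\end{equation}

\head{Proof of Proposition 4.}
As in [7], adding the two equations shows that $(1-\omega)P-(1+\omega)Q$ is constant. By integrability, the constant is zero. This excludes $|\omega|>1$. If $\omega=\pm1$, one density vanishes, and Eq.(\ref{TEL}) forces the other to vanish as well. Hence $|\omega|<1$, and $P,Q$ have the stated form with $\rho=P+Q$. The system reduces to
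$$\rho'=\rho\Big[-\frac{u_+}{1-\omega}+\frac{u_-}{1+\omega}+\int_\xi^\infty g\rho\Big].$$
This is equivalent to Eqs.(\ref{LIOU}) and (\ref{SPEED}), with $w(+\infty)$ finite as in Proposition 1. By Lemma 1, the profile exists exactly when $\frac{a+b}2\Gamma>4$, and it is unique. Finally, the left-hand side of Eq.(\ref{SPEED}) is an increasing bijection from $(-1,1)$ onto $\R$.
\eop

\subsection{Associated mean-field game dynamics for two velocities}

Following [9, 18], a player now chooses a switching rate $u$ and pays the running cost $u\ln u-u+1+\mathcal W(P+Q)$, with $\mathcal W$ continuous. For value functions $V_\pm(\xi)-\epsilon t$, the optimal rates are $e^{\pm\vartheta}$, where $\vartheta=V_+-V_-$. An ergodic equilibrium is a solution of
\begin{equation}\label{MFG2}
\left\{\begin{array}{l}
(1-\omega)V_+'+1-e^{\vartheta}+\mathcal W(P+Q)=\epsilon,\\[2mm]
-(1+\omega)V_-'+1-e^{-\vartheta}+\mathcal W(P+Q)=\epsilon,\\[2mm]
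(1-\omega)P'=(1+\omega)Q'=-e^{\vartheta}P+e^{-\vartheta}Q .
\end{array}\right.
\end{equation}

\head{Proposition 5.}
{\it Let $\G>0$ and $(a+b)\Gamma>8$. The soliton of Proposition 4 is an ergodic equilibrium for some $\mathcal W$ if and only if $\G$ is even. In that case, with $Y(\rho(\xi))=w(\xi)^2$, the cost on $(0,\max\rho]$ is unique up to the constant $\epsilon$ and is given by}
\begin{equation}\label{COST2}
\mathcal W(r)=\epsilon-1+\frac{1-\omega^2}{2}\,\frac d{dr}\left[r\sqrt{Y(r)+\frac4{1-\omega^2}}\,\right].
\end{equation}

\head{Proof of Proposition 5.}
The last line of Eq.(\ref{MFG2}) reads $w=\frac{e^\vartheta}{1-\omega}-\frac{e^{-\vartheta}}{1+\omega}$, which determines $\vartheta$ uniquely. Put
$$R=\frac{e^\vartheta}{1-\omega}+\frac{e^{-\vartheta}}{1+\omega}=\sqrt{w^2+\frac4{1-\omega^2}},$$
so that $w'=R\vartheta'$. The first two lines determine $V_\pm'$. They are compatible with $\vartheta=V_+-V_-$ exactly when
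$$\frac{w'}R=R-\frac{2\,[1+\mathcal W(\rho)-\epsilon]}{1-\omega^2}.$$
On each side of the maximum, regard $R$ as a function $R_\pm$ of $r=\rho$. Then $R-w'/R=(rR_\pm)'$, which gives Eq.(\ref{COST2}) for even $\G$. Conversely, if some $\mathcal W$ exists, then $(rR_+)'=(rR_-)'$, and $R_+=R_-$ at the maximum. So $Y_+=Y_-$, and $\G$ is even as in Proposition 3.
\eop

\head{Remark 3.}
For $\rho=H\cosh^{-n}$, put $z=(r/H)^{2/n}$ and $c=n^2+4/(1-\omega^2)$. Then
$$\mathcal W=\text{const}+\frac{1-\omega^2}2\,\frac{c-n(n+1)z}{\sqrt{c-n^2z}}.$$
This is not a power law, and it corrects the cost stated in Proposition 4 of [9]. The derivation there assumes that $e^\vartheta$ is constant, which is incompatible with a non-constant $w$.

\section{Conclusion}

The existence of a flock depends on the barycentric weight only through its integral. The condition is $\int\G>2\sigma^2$ for Brownian noise and $(a+b)\int\G>8$ for telegraphic noise, and in both cases the flock is unique. For Brownian noise and integrable Lipschitz weights, the same condition decides whether an arbitrary initial swarm is evanescent. Two questions remain open. We have proved convergence to the soliton only under the assumptions of Proposition 2 iv), and we have not treated the time-dependent telegraphic problem.

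\section*{Appendix}

We prove Eq.(\ref{KEY}). The letters $a,b,c,d,r,s,z$ are local to this Appendix. Translate so that $x_0=0$. By reflection, it suffices to show that the integral over $[0,\infty)$ is positive. There $w(0)=0$, $w\ge0$ and $V:=w'\ge0$.

For a solution of Eq.(\ref{LIN}), put $\psi=\varphi'+w\varphi$. Then $\varphi'=\psi-w\varphi$ and $\psi'=w(\psi-w\varphi)$. Fix $L>0$. By linearity, there are $C^1$ functions $a,b,c,d$ on $[0,L]$, vanishing at $L$, such that for every solution
$$\int_x^L\rho\varphi\,dy=a\varphi+b\psi,\qquad\int_x^L(y-x)\rho\varphi\,dy=c\varphi+d\psi,$$
with the right-hand sides evaluated at $x$. Setting $s=b+c$, we have
\begin{equation}\label{FORM}
\int_0^L\rho\varphi\,[\varphi(0)+x\varphi'(0)]\,dx=a(0)\varphi(0)^2+s(0)\varphi(0)\varphi'(0)+d(0)\varphi'(0)^2 .
\end{equation}
Let a dot denote $-d/dx$. Differentiating the two defining identities gives
$$\dot a=\rho-w(a+wb),\quad\dot b=a+wb,\quad\dot c=a-w(c+wd),\quad\dot d=b+c+wd .$$
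Introduce $r=\rho-wa-w^2b$ and $z=b-c-wd$. Since $\dot\rho=w\rho$ and $\dot w=-V$, we obtain
$$\begin{array}{lll}
\dot a=r,&\qquad\dot b=a+wb,&\qquad\dot r=V(a+2wb),\\[1mm]
\dot d=s+wd,&\qquad\dot s=2a+wz,&\qquad\dot z=Vd .
\end{array}$$
This linear system has non-negative coefficients. At $x=L$ we have $r>0$, and the other five unknowns vanish. Hence all six are non-negative and non-increasing in $x$ on $[0,L]$.

Now put $\Theta=rd-wz^2$ and $\Delta=4ad-s^2$, both of which vanish at $L$. Using $2b=s+z+wd$, we calculate
\begin{align*}
\dot\Theta&=r(s+wd)+V\big[ad+wds+(z^2-wdz+w^2d^2)\big]\ge0,\\
\dot\Delta&=w\Delta+w(s-z)^2+\Theta+3rd .
\end{align*}
Thus $\Theta\ge0$, then $\Delta\ge0$, and finally $\Delta(0)\ge3\int_0^L r(x)d(x)\,dx$.

It remains to keep this bound strict as $L\to\infty$. By the tail estimate in Step 2 of Lemma 1, the numbers $a(0),b(0),c(0),d(0)$ converge. Since $r\ge\rho-wa(0)-w^2b(0)$ and $w(0)=0$, there is $l>0$, independent of large $L$, such that $r\ge r_0:=\rho(0)/2$ on $[0,l]$. On this interval, successive integrations give
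$$a\ge r_0(l-x),\qquad s\ge r_0(l-x)^2,\qquad d\ge r_0(l-x)^3/3 .$$
Hence $a(0)\ge r_0l$ and $\Delta(0)\ge r_0^2l^4/4$. The limit of the quadratic form in Eq.(\ref{FORM}) is therefore positive definite, which proves Eq.(\ref{KEY}).

\section{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{0.2cm}

[1] J. A. Acebr\'on, L. L. Bonilla, C. J. P\'erez Vicente, F. Ritort and R. Spigler. {\it The Kuramoto model: a simple paradigm for synchronization phenomena}. Rev. Mod. Phys. {\bf 77}, 137--185, (2005).

[2] J.-M. Lasry and P.-L. Lions. {\it Mean field games}. Japan. J. Math. {\bf 2}, 229--260, (2007).

[3] H. Yin, P. G. Mehta, S. P. Meyn and U. V. Shanbhag. {\it Synchronization of coupled oscillators is a game}. IEEE Trans. Automat. Control {\bf 57}, 920--935, (2012).

[4] R. Carmona, Q. Cormier and H. M. Soner. {\it Synchronization in a Kuramoto mean field game}. Comm. Partial Differential Equations {\bf 48}, (2023).

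[5] B. Jourdain and J. Reygner. {\it Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation}. Stoch. PDE Anal. Comp. {\bf 1}, 455--506, (2013).

[6] M. Bal\'azs, M. Z. R\'acz and B. T\'oth. {\it Modeling flocks and prices: jumping particles with an attractive interaction}. arXiv:1107.3289.

[7] M.-O. Hongler, R. Filliger and O. Gallay. {\it Co-evolving agents subject to local versus nonlocal barycentric interactions}. arXiv:1205.7011. See also their {\it Local versus nonlocal barycentric interactions in 1D agent dynamics}. Math. Biosci. Eng. {\bf 11}, (2014).

[8] M.-O. Hongler, O. Gallay and F. Hashemi. {\it Mean-field games versus exogenous strategies for cooperative economic growth}. arXiv:1312.4321.

[9] M.-O. Hongler. {\it Exactly solvable Gaussian and non-Gaussian mean-field games and collective swarms dynamics}. arXiv:1811.07891, (2018). Our comments refer to this version. See also J. Dyn. Games {\bf 7}(1), (2020).

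[10] V. Calvez and N. Meunier. {\it A one-dimensional Keller--Segel equation with a drift issued from the boundary}. arXiv:0910.3324, (2009).

[11] C.-W. Ho. {\it A note on proper maps}. Proc. Amer. Math. Soc. {\bf 51}, 237--241, (1975).

[12] D. G. Aronson. {\it Non-negative solutions of linear parabolic equations}. Ann. Scuola Norm. Sup. Pisa {\bf 22}, 607--694, (1968).

[13] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. {\it Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., (1968).

[14] T. Lindvall and L. C. G. Rogers. {\it Coupling of multidimensional diffusions by reflection}. Ann. Probab. {\bf 14}, 860--872, (1986).

[15] Z. Qian and W. Zheng. {\it Sharp bounds for transition probability densities of a class of diffusions}. C. R. Acad. Sci. Paris, Ser. I {\bf 335}, 953--957, (2002).

[16] W. J\"ager and S. Luckhaus. {\it On explosions of solutions to a system of partial differential equations modelling chemotaxis}. Trans. Amer. Math. Soc. {\bf 329}, 819--824, (1992).

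[17] I. Swiecicki, T. Gobron and D. Ullmo. {\it Schr\"odinger approach to mean field games}. Phys. Rev. Lett. {\bf 116}, 128701, (2016).

[18] M.-O. Hongler, H. M. Soner and L. Streit. {\it Stochastic control for a class of random evolution models}. Appl. Math. Optim. {\bf 49}, 113--121, (2004).

\end{document}
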